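\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[margin=1.05in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\rms}{\operatorname{rms}}
\newcommand{\nN}{n_{\mathrm{NI}}}
\newcommand{\nI}{n_{\mathrm{I}}}

\title{Optimal Rates for Every Convex Class of Densities\\ under Communication Constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study density estimation when each player holds one sample and sends $\ell$ bits. For every compact convex class and every $\ell$, we characterize the noninteractive sample complexity in $L_2$ up to logarithmic factors. It is the largest ratio, over priors with side information, between the rate--distortion function and the information carried by a single message. With larger losses, the characterization extends to all $L_r$ norms and to agnostic estimation of nonconvex classes. We then quantify what interaction adds. For symmetric convex classes of bounded densities and one-bit messages, the normalized noninteractive complexity is, up to logarithmic factors, at most the $3/2$ power of the interactive one, and this exponent is optimal. For monotone densities in dimension $d\ge2$, interaction changes the minimax exponent: the cost of communication in squared risk drops from $(n2^\ell)^{-1/(2d)}$ to $(n2^\ell)^{-1/(2d-1)}$.
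\end{abstract}

\tableofcontents

\section{Introduction}

When the samples are available in one place, density estimation has a general theory. Under broad conditions, the minimax rate of a class can be read off from its metric entropy \cite{Bir83,YB99,SN22}. In many distributed systems, however, each sample is compressed to a few bits before anyone else sees it, and for this setting the rates have been found one class at a time.

Barnes, Han, and \"Ozg\"ur \cite{BHO20} treated H\"older classes using histograms. Acharya, Canonne, Singh, and Tyagi \cite{ACST21} treated Besov classes using the spatial sparsity of wavelets. In both cases the quantizer comes from a basis suited to the class, and interaction does not improve the exponent of the rate. This leaves the general problem open:
\begin{center}\itshape
Given an arbitrary class of densities, what is the best use of $\ell$ bits per sample,\\ what rate does it achieve, and how much can interaction help?
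\end{center}
We answer the first two questions for noninteractive protocols and all convex classes. For the third, we give a sharp bound for symmetric classes, and we show that interaction improves the exponent for a classical shape-constrained class.

\subsection{Problem setup}\label{sec:setup}

Let $(\mathcal X,\mu)$ be a probability space, and let $\|\cdot\|$ be the norm of $L_r(\mu)$, where $1\le r<\infty$. Let $\cF$ be a compact set of densities in $L_r(\mu)$, of diameter $D$. Its entropy $H(\eps)$ is the logarithm of the least number of closed $\eps$-balls, centered in $\cF$, that cover $\cF$.

There are $n$ players with i.i.d.\ samples $X_1,\dots,X_n$ from an unknown $f\in\cF$. Player $i$ passes $X_i$ through a channel $W_i\colon\mathcal X\to\{0,1\}^\ell$ and sends the output $Y_i$ to a referee, who returns $\hat f\in\cF$. All parties share a random seed $S$. In a \emph{noninteractive} protocol, $W_i$ depends only on $S$. In an \emph{interactive} protocol, it may also depend on $Y_1,\dots,Y_{i-1}$. We write $\nN(\eps)$ and $\nI(\eps)$ for the least number of players with which a protocol of each type achieves
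\[
\sup_{f\in\cF}\E_f\|\hat f-f\|^2\le\eps^2 .
\]

\subsection{Our results and techniques}

An \emph{instance} is a pair $(f,Z)$, where $f$ is a random element of $\cF$ and $Z$ is a finite-valued random variable, which we think of as side information. Define
\begin{align*}
R_\eps(f\mid Z)&=\inf\big\{I(f;\hat f\mid Z):\ \hat f\in\cF,\ \E\|f-\hat f\|^2\le\eps^2\big\},\\
C_\ell(f\mid Z)&=\sup_W I(f;Y\mid Z).
\end{align*}
The infimum is over random variables $\hat f$ jointly distributed with $(f,Z)$. In the second line, $Y$ is the output of an $\ell$-bit channel $W$ on one sample from $f$, and $W$ may not depend on $Z$. Thus $R_\eps$ is the information needed to describe $f$, and $C_\ell$ is the most that one player can supply. With the convention $0/0=0$, set
\begin{equation}\label{eq:Phi}
\Phi(\eps)=\sup_{(f,Z)}\frac{R_\eps(f\mid Z)}{C_\ell(f\mid Z)},
\qquad
\Gamma=(2+H(\eps))\max\{1,D/\eps\}^4 .
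\end{equation}
Our main result is that $\Phi$, which involves only one message, determines the sample complexity.

\begin{theorem}\label{thm:main}
Let $\cF$ be compact and convex. For all $\ell\ge1$ and $\eps>0$, we have $\nN(\eps)\ge\Phi(\eps)$. Conversely:
\begin{enumerate}
\item[(a)] if $r=2$ and $L=\lceil\log\Gamma\rceil$, then $\nN(2\sqrt L\,\eps)\le 6L\,\Phi(\eps)$;
\item[(b)] for every $r$ and every integer $J\ge1$, $\nN(2^{J+1}\eps)\le 2J\,\Gamma^{1/J}\,\Phi(\eps)$.
\end{enumerate}
\end{theorem}

No smoothness, symmetry, or pointwise bound on the densities is assumed. If $H(\eps)$ is polynomial in $1/\eps$, then the losses in (a) are logarithmic, and those in (b) are $\eps^{-o(1)}$ for $J\asymp\sqrt{\log(1/\eps)}$. So $\Phi$ gives the exponent of the minimax rate in every $L_r$.

Convexity can be traded for robustness. Let $\cF$ be any compact class inside a compact convex class $\cA$, and let $D$ now be the diameter of $\cA$. The entropy $H$ remains that of $\cF$. Call a protocol \emph{$(\kappa,\eps)$-agnostic} if its output $\hat f\in\cF$ satisfies
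\[
(\E_f\|\hat f-f\|^2)^{1/2}\le\kappa\dist(f,\cF)+\eps\qquad\text{for all }f\in\cA .
\]
Define $\Phi_\kappa(\eps)$ as in \eqref{eq:Phi}, with $f$ taking values in $\cA$ and with the accuracy $\eps$ in $R_\eps$ replaced by $\eps+\kappa(\E\dist(f,\cF)^2)^{1/2}$.

\begin{theorem}\label{thm:agnostic}
Let $\kappa\ge1$. Every noninteractive $(\kappa,\eps)$-agnostic protocol uses at least $\Phi_\kappa(\eps)$ players. For every $J\ge1$, with $\kappa'=4(\kappa+2)^J$, there is a noninteractive $(\kappa',\kappa'\eps)$-agnostic protocol with at most $2J\Gamma^{1/J}\Phi_\kappa(\eps)$ players.
\end{theorem}

We next turn to interaction, and take $r=2$. Call a class \emph{bounded} if its densities take values in $[1/2,3/2]$, and \emph{symmetric} if $1+u\in\cF$ implies $1-u\in\cF$.

\begin{theorem}\label{thm:interaction}
There is a universal constant $C$ such that the following holds. Let $\cF$ be compact, convex, bounded, and symmetric. Let $\eps\le1/2$, $n=\nI(\eps)\ge1$, $T=n\eps^2$, and $L=\log(n/\eps)$. Then
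\[
\eps^2\,\nN(C\sqrt L\,\eps)\le CL^2\,T\Big(1+\min\big\{T,\sqrt{2^\ell T}\big\}\Big).
\]
For $\ell=1$, the resulting exponent $3/2$ is optimal. For every power of two $b\ge2$ and every $1\le\kappa\le b$, there are such a class and an $\eps\ge b^{-3/2}/4$ with
\[
\eps^2\nI(\eps)\le C\kappa^4b^2\log^2b,\qquad \eps^2\nN(\kappa\eps)\ge b^3/(128\kappa^2).
\]
\end{theorem}

Finally, let $\cM_d$ be the class of densities on $[0,1]^d$ that take values in $[1/2,3/2]$ and are nondecreasing in each coordinate.

\begin{theorem}\label{thm:monotone}
Fix $d\ge2$. For all $n\geq 2$ and $\ell\ge1$, up to factors polylogarithmic in $n$,
\[
\inf_{\hat f}\sup_{f\in\cM_d}\E_f\|\hat f-f\|_2^2\asymp
\begin{cases}
\max\{n^{-\frac1d},(n2^\ell)^{-\frac1{2d}}\}&\text{for noninteractive protocols,}\\[2pt]
\max\{n^{-\frac1d},(n2^\ell)^{-\frac1{2d-1}}\}&\text{for interactive protocols.}
\end{cases}
\]
\end{theorem}

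For example, with one bit per sample in the plane, the two rates are $n^{-1/4}$ and $n^{-1/3}$. The hard densities have a jump along a rough surface. An interactive protocol can locate the surface before studying its details. A noninteractive one must spread its bits over all possible locations. In \eqref{eq:Phi} the location is the side information $Z$, and the proof shows that the formula would be wrong without it.

\paragraph{Measure, compress, and repeat.}
It is natural to choose each channel to maximize the information gained about $f$. But that information may concern details that do not matter at accuracy $\eps$. We instead maximize information about a short description $U$ of $f$. As far as $U$ is concerned, the next sample is drawn from the conditional mean of $f$ given $U$ and the past. By convexity, this mean lies in $\cF$. So the definition of $\Phi$ applies to it and gives a dichotomy: either some channel reveals much about $U$, or $U$ can be replaced by a much shorter description. Each replacement adds only $\eps^2$ to the squared $L_2$ error, and logarithmically many replacements leave nothing to learn.

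\paragraph{What the optimal quantizers look like.}
For bounded classes, $C_\ell(f\mid Z)$ is, up to constants, the variance explained by the best partition of $\mathcal X$ into $2^\ell$ cells (Proposition~\ref{prop:kmeans}). Each quantizer can therefore be found by a $2^\ell$-means clustering, with the expected posterior covariance as kernel. For one bit, $C_\ell$ is the top eigenvalue of this covariance up to a logarithmic factor. No special basis is involved.

\paragraph{Fourier bases.}
It is asked in \cite{ACST21} whether the Fourier basis can attain the Sobolev rate. For periodic Sobolev balls it can, by a direct argument. Let $K_N$ be the Fej\'er kernel of degree $N-1$, and map a sample $x$ to $j\in\mathbb Z_{2N}$ with probability $K_N(x-j/2N)/2N$. For $|k|\le N/2$, the quantity $e^{-2\pi ikj/2N}/(1-|k|/N)$ has modulus at most $2$ and is unbiased for the $k$th Fourier coefficient. The protocol of \cite{ACT20} simulates $\Omega(n\min\{1,2^\ell/N\})$ copies of $j$. The squared risk of the series estimator is then $O(N^{-2s}+N/n+N^2/(n2^\ell))$, and optimizing $N$ gives the rate of \cite{ACST21}.

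\paragraph{Scope.}
Our protocols use shared randomness, and we make no claim about their computational cost. Evaluating $\Phi$ for a given class still takes work. We do not obtain a matching formula for interactive protocols on all classes.

\subsection{Prior work}

The closest work is \cite{ACST21}, which determines the rates for Besov classes up to logarithmic factors. Yuan, Guo, and Huang \cite{YGH25} allow several samples per player for Sobolev classes. General lower bounds are developed in \cite{BHO20,ACST23}, and for local privacy in \cite{DJW18}. The comparison between rate--distortion and transmitted information that gives our lower bound is standard; see, e.g., \cite{XR17}. The content of Theorem~\ref{thm:main} is that, with side information, it is always nearly tight.

Earlier general characterizations concern other tasks or leave polynomial gaps. Under local privacy, Rohde and Steinberger \cite{RS20} treat real functionals on convex classes, and Edmonds, Nikolov, and Ullman \cite{ENU20} treat linear queries. Feldman \cite{Fel17} characterizes statistical query complexity up to polynomial factors. Chen and Rakhlin \cite{CR25} give upper and lower bounds for interactive private learning through the decision--estimation coefficient. Their bounds differ by the logarithm of the size of the model, which is polynomial in $1/\eps$ for nonparametric classes.

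Our algorithm borrows three ideas: greedy maximization for submodular covering \cite{Wol82}, compressed learning targets chosen by rate--distortion \cite{RV22}, and minimax duality to pass from priors to worst-case guarantees \cite{LS19}. The new step is the repeated compression of the target through its conditional mean.

\paragraph{Other works on interaction.}
For exact linear measurements and deterministic algorithms, adaptivity gains at most a factor of two on symmetric convex sets \cite{GM80}. Under communication constraints, Acharya, Canonne, Sun, and Tyagi \cite{ACST22} found a gap of $d$ versus $d^{3/2}$ for block-sparse mean estimation. The example in Theorem~\ref{thm:interaction} is a convex version of theirs, and the theorem shows that no bounded symmetric convex class has a larger one-bit gap. Liu \cite{Liu21} shows that interaction helps in nonparametric estimation when two parties hold different coordinates of the same samples, which is a different model.

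\section{Preliminaries}

Logarithms are natural unless marked otherwise. For a random function $V$, write $\rms(V)=(\E\|V\|^2)^{1/2}$. For a channel $W$, let $W_y=W(y\mid\cdot)$, and let $Wf$ be the law of its output on a sample from $f$. For an instance, let $\bar f=\E[f\mid Z]$. Then
\begin{equation}\label{eq:IW}
I_W(f\mid Z):=I(f;Y\mid Z)=\E\,\KL(Wf\,\|\,W\bar f).
\end{equation}
Rounding $f$ to a net shows that $R_\eps(f\mid Z)\le H(\eps)$. If $\cF$ is convex and $\rms(f-\bar f)\le\eps$, then $R_\eps(f\mid Z)=0$.

We also use an interactive version of $\Phi$. Let $C^+_\ell(f\mid Z)$ be the supremum of \eqref{eq:IW} when $W$ may depend on $Z$, and define $\Phi^+$ as in \eqref{eq:Phi} with $C_\ell^+$ in place of $C_\ell$.

\subsection{Bounded classes}

Here $r=2$. For a partition of $\mathcal X$, let $\Pi$ denote averaging over its cells. For a channel, set
\[
\|u\|_W^2=\sum_y\frac{\langle W_y,u\rangle^2}{\langle W_y,1\rangle},
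\]
omitting terms with zero denominator. If $W$ reports the cell of a partition, then $\|u\|_W=\|\Pi u\|$. For densities with values in $[1/2,3/2]$,
\begin{equation}\label{eq:KL}
\tfrac13\|f-g\|_W^2\le\KL(Wf\,\|\,Wg)\le2\|f-g\|_W^2 .
\end{equation}
This follows from $\sum_y\frac{(p_y-q_y)^2}{2\max\{p_y,q_y\}}\le\KL(p\|q)\le\sum_y\frac{(p_y-q_y)^2}{q_y}$. Similarly, $\KL(f\|g)\le2\|f-g\|^2$. For any orthonormal system $(e_i)$ and any $\ell$-bit channel, Bessel's inequality and $0\le W_y\le1$ give
\begin{equation}\label{eq:trace}
\sum_i\|e_i\|_W^2\le\sum_y\frac{\|W_y\|^2}{\langle W_y,1\rangle}\le2^\ell .
\end{equation}

\begin{proposition}\label{prop:kmeans}
Let $(f,Z)$ be an instance in a bounded class, and let $u=f-\bar f$. Then $C_\ell(f\mid Z)\asymp\sup\E\|\Pi u\|^2$, where the supremum is over partitions into at most $2^\ell$ cells. If $\lambda>0$ is the top eigenvalue of the covariance operator of $u$, then $\lambda/\log(e/\lambda)\lesssim C_1(f\mid Z)\lesssim\lambda$. The constants are universal.
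\end{proposition}

The proof is in Appendix~\ref{app:facts}.

\section{Algorithms}

We first design a protocol for a known, finitely supported prior on $\cF$. Minimax duality (Fact~\ref{fact:minimax}) then gives a worst-case guarantee. Throughout, $Z$ denotes the messages sent so far. The design has three ingredients.

\paragraph{(i) A target.}
The target is an auxiliary random density $U\in\cF$ that is close to $f$ and for which $I(f;U\mid Z)$ is small. Initially it is the nearest point of an $\eps$-net. No party ever observes it.

\paragraph{(ii) Greedy measurement.}
Let $g=\E[f\mid U,Z]$, which belongs to $\cF$. Given $(U,Z)$, a new message sent through $W$ has law $Wg$. Since $\E[g\mid Z]=\bar f$, it satisfies
\begin{equation}\label{eq:key}
I(U;Y\mid Z)=\E\,\KL(Wg\,\|\,W\bar f)=I_W(g\mid Z).
\end{equation}
So the best available gain of information about $U$ is $C_\ell(g\mid Z)$.

\paragraph{(iii) Compression.}
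The pair $(g,Z)$ is itself an instance, so $R_\eps(g\mid Z)\le\Phi(\eps)C_\ell(g\mid Z)$. Once measurement becomes slow, $g$ has a short description, and that description becomes the new target.

\paragraph{Combining the ingredients.}
Algorithm~\ref{alg} alternates between (ii) and (iii). Every decision in it depends only on joint \emph{distributions}, never on realized messages. It can therefore be run before any data are seen, and it produces a noninteractive protocol.

\begin{algorithm}[ht]
\caption{Design of a protocol for a given prior}\label{alg}
\begin{algorithmic}[1]
\State Set $\Lambda=\Gamma^{1/J}$ and $h_j=(2+H(\eps))\Lambda^{-j}$ for $0\le j\le J$.
\State Let $U_0$ be the point nearest to $f$ in a smallest $\eps$-net, and let $Z$ be empty.
\For{$j=0,\dots,J-1$}
\State Let $g=\E[f\mid U_j,Z]$.
\While{$R_\eps(g\mid Z)\ge h_{j+1}$} \Comment{\textbf{Measurement}}
\State Assign to the next player a channel $W$ with $I_W(g\mid Z)\ge C_\ell(g\mid Z)/2$.
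\State Append that player's message to $Z$, and recompute $g=\E[f\mid U_j,Z]$.
\EndWhile
\State Generate $U_{j+1}\in\cF$ from $(g,Z)$ and fresh randomness, so that \Comment{\textbf{Compression}}
\Statex \qquad\qquad $\rms(g-U_{j+1})\le\eps$ and $I(g;U_{j+1}\mid Z)<h_{j+1}$.
\EndFor
\State The referee outputs a draw from the conditional law of $U_J$ given $Z$.
\end{algorithmic}
\end{algorithm}

\paragraph{Result.}
Appendix~\ref{app:analysis} shows that Algorithm~\ref{alg} gives the upper bounds of Theorems~\ref{thm:main} and~\ref{thm:agnostic}. Letting $W$ depend on $Z$ in line 6 gives the following variant.

\begin{proposition}\label{prop:plus}
Parts (a) and (b) of Theorem~\ref{thm:main} hold with $\nI$ and $\Phi^+$ in place of $\nN$ and $\Phi$.
\end{proposition}

\subsection{Bounding $\Phi$ through partitions}

The next lemma is the analogue here of distributed simulation \cite{ACT20}.

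\begin{lemma}\label{lem:partition}
Let $\cF$ be compact, convex, and bounded, and let $r=2$. Suppose that every instance with $\rms(f-\bar f)>\eps$ admits a partition into at most $k$ cells with $\E\|\Pi(f-\bar f)\|^2\ge\eps^2/4$. Then
\[
\Phi(\eps)\le\frac{24H(\eps)}{\eps^2}\Big(1+\frac k{2^\ell}\Big).
\]
If the partition is allowed to depend on $Z$, the same bound holds for $\Phi^+(\eps)$.
\end{lemma}

\begin{proof}
Split the cells into $B=\lceil k/(2^\ell-1)\rceil\le1+2k/2^\ell$ groups of at most $2^\ell-1$ cells each. Some group carries at least a $1/B$ fraction of $\E\|\Pi(f-\bar f)\|^2$. Let $W$ report the cell of the sample if it lies in this group, and a blank symbol otherwise. By \eqref{eq:KL}, $C_\ell(f\mid Z)\ge\eps^2/(12B)$. Now use $R_\eps\le H(\eps)$, and recall that $R_\eps=0$ for all other instances. For $\Phi^+$, choose the group separately for each value of $Z$.
\end{proof}

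\section{Lower Bounds}\label{sec:lower}

\paragraph{Noninteractive protocols.}
Take a noninteractive protocol with accuracy $\eps$, and run it on an instance $(f,Z)$. The messages are independent given $(f,Z,S)$, and the channels do not depend on $Z$. Therefore
\[
R_\eps(f\mid Z)\le I(f;\hat f\mid Z)\le I(f;Y^n\mid Z,S)\le\sum_{i=1}^nI(f;Y_i\mid Z,S)\le nC_\ell(f\mid Z).
\]
This proves $\nN(\eps)\ge\Phi(\eps)$. A $(\kappa,\eps)$-agnostic protocol satisfies $\rms(f-\hat f)\le\eps+\kappa(\E\dist(f,\cF)^2)^{1/2}$ by Minkowski's inequality. So the same chain proves the lower bound in Theorem~\ref{thm:agnostic}.

\paragraph{Interactive protocols.}
Here we use the following auxiliary bound. It is an adaptation of Blanc's stability estimate for subsampling queries \cite{Bla23}.

\begin{lemma}\label{lem:ghost}
Let $f$ be random, and let $\iota=I(f;X)$ for one sample $X$ from $f$. Every interactive protocol satisfies
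\[
I(f;Y^n\mid S)\le\min\big\{n\iota,\ 2\sqrt{n2^\ell\iota}\big\}.
\]
\end{lemma}

\begin{proof}
The first bound is data processing. For the second, we may assume $0<\iota<\infty$ and fix $S$. Let $\tilde X$ consist of $m$ further samples from $f$ that the protocol does not use. Then
\[
I(f;Y^n)\le m\iota+\sum_{t=1}^nI(f;Y_t\mid Y^{t-1},\tilde X).
\]
Pass $\tilde X$ through $W_t$, let $N_y$ count the outputs equal to $y$, and set $q_y=(N_y+1)/(m+2^\ell)$. The law $q$ is computed from $(Y^{t-1},\tilde X)$ and independent coins. Hence the $t$th summand is at most $\E\,\KL(p\|q)$, where $p=W_tf$. Given $(f,Y^{t-1})$, the count $N_y$ is binomial with parameters $m$ and $p_y$, so $\E[1/(N_y+1)]\le1/((m+1)p_y)$. By Jensen's inequality,
\[
\E\,\KL(p\|q)\le\log\E\sum_y\frac{p_y^2}{q_y}\le\log\frac{m+2^\ell}{m+1}\le\frac{2^\ell}{m+1}.
\]
Take $m=\lfloor\sqrt{n2^\ell/\iota}\rfloor$.
\end{proof}

The constructions for Theorems~\ref{thm:interaction} and~\ref{thm:monotone} are both hypercubes whose location is the side information. They appear in Appendices~\ref{app:interaction} and~\ref{app:monotone}.

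\appendix

\section{Useful facts}\label{app:facts}

\begin{fact}[Minimax duality]\label{fact:minimax}
Let $\cA\supseteq\cF$ be compact, and let $\beta\colon\cA\to\mathbb R$ be continuous. Suppose that for every finitely supported prior on $\cA$, some protocol with at most $n$ players has $\E\|\hat f-f\|^2\le\E\beta(f)$. Then for every $\eta>0$, some protocol with $n$ players has $\E_f\|\hat f-f\|^2\le\beta(f)+\eta$ for all $f\in\cA$. This holds for both types of protocol.
\end{fact}

\begin{proof}
Fix a finite set $G\subset\cA$. The vectors $(\E_f\|\hat f-f\|^2-\beta(f))_{f\in G}$ achieved by $n$-player protocols form a convex set, because the seed can select among protocols. If this set missed the open orthant $(-\infty,\eta/2)^G$, a separating hyperplane would give a prior that contradicts the hypothesis. So some protocol meets the bound on $G$, with $\eta/2$ in place of $\eta$.

Total variation distance is at most $\|\cdot\|$. Hence the risk of every $n$-player protocol is $(nD^2+2D)$-Lipschitz in $f$, where $D$ is the diameter of $\cA$. Take $G$ to be a sufficiently fine net.
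\end{proof}

\begin{fact}[Hypercubes]\label{fact:cube}
Let $r=2$. Suppose that, given $Z$, we have $f=f_Z+a\sum_{i\in A_Z}\theta_ie_i$, where the $e_i$ are orthonormal and the $\theta_i$ are independent uniform signs. Let $M=\E|A_Z|$. If $\eps^2\le a^2M/4$, then $R_\eps(f\mid Z)\ge M/8$.
\end{fact}

\begin{proof}
Guess $\theta_i$ by the sign of $\langle\hat f-f_Z,e_i\rangle$. Each wrong guess adds at least $a^2$ to the squared error, so the expected number of wrong guesses is at most $M/4$. Let $h$ be the binary entropy. By independence of the signs, Fano's inequality, and concavity of $h$, we get $I(f;\hat f\mid Z)\ge M(\log2-h(1/4))\ge M/8$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:kmeans}]
The map $W\mapsto\|u\|_W^2$ is convex, and every channel is a mixture of deterministic ones. With \eqref{eq:KL}, this gives the first claim. The bound $C_1\lesssim\lambda$ follows from $\E\langle W_y,u\rangle^2\le\lambda\|W_y\|^2\le\lambda\langle W_y,1\rangle$.

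For the other direction, let $V=\sup_A\E\langle u,1_A\rangle^2/\mu(A)$, so that $V\lesssim C_1$. Let $a$ be a unit top eigenfunction. Since $a=\lambda^{-1}\E[\langle u,a\rangle u]$ and $|u|\le1$, we have $|a|\le\lambda^{-1/2}$. Write $a=\int_0^\infty(1_{a>t}-1_{a<-t})\,dt$. Minkowski's inequality gives
\[
\sqrt\lambda\le2\sqrt V\int_0^{\lambda^{-1/2}}\mu(|a|>t)^{1/2}\,dt\lesssim\sqrt{V\log(e/\lambda)} .
\]
The last step applies Cauchy--Schwarz on $[1,\lambda^{-1/2}]$, using $\int_0^\infty2t\,\mu(|a|>t)\,dt=1$.
\end{proof}

\section{Analysis of the algorithm}\label{app:analysis}

We prove the upper bounds in Theorem~\ref{thm:main}, and then the two variants. Write $\Phi=\Phi(\eps)$, and assume that it is finite. Fix a finitely supported prior.

\subsection{Number of players}

We claim that $I(f;U_j\mid Z)\le h_j$ at the start of phase $j$. For $j=0$, this holds because $U_0$ takes at most $e^{H(\eps)}$ values.

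Suppose it holds for $j$, and let $Z^0$ be the transcript at the start of the phase. Later messages are independent of $U_j$ given $(f,Z^0)$. So at any point of the phase,
\begin{equation}\label{eq:budget}
I(U_j;Z\mid Z^0)\le I(U_j;f\mid Z^0)\le h_j .
\end{equation}
Each time the loop is executed, $(g,Z)$ is an instance with $R_\eps(g\mid Z)\ge h_{j+1}$. By \eqref{eq:key} and the definition of $\Phi$, the new message $Y$ satisfies
\[
I(U_j;Y\mid Z)=I_W(g\mid Z)\ge\frac{C_\ell(g\mid Z)}2\ge\frac{h_{j+1}}{2\Phi}.
\]
By the chain rule, these terms add up to the left side of \eqref{eq:budget}. So the loop ends after at most $2\Phi h_j/h_{j+1}=2\Lambda\Phi$ players. (If $\Phi=0$, it is never entered.)

When the loop ends, $R_\eps(g\mid Z)<h_{j+1}$, so the compression step is feasible. As $U_{j+1}$ is independent of $f$ given $(g,Z)$, we have
\[
I(f;U_{j+1}\mid Z)\le I(g;U_{j+1}\mid Z)<h_{j+1}.
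\]
This proves the claim. In total, at most $2J\Gamma^{1/J}\Phi$ players are used.

\subsection{Analyzing the error}

Let $e_j=\rms(f-U_j)$, so that $e_0\le\eps$. Consider $g=\E[f\mid U_j,Z]$ at the end of phase $j$. Since $g-U_j=\E[f-U_j\mid U_j,Z]$, Jensen's inequality gives $\rms(g-U_j)\le e_j$. By the triangle inequality,
\begin{equation}\label{eq:rec}
e_{j+1}\le\rms(f-U_j)+\rms(U_j-g)+\rms(g-U_{j+1})\le2e_j+\eps .
\end{equation}
Thus $e_J\le(2^{J+1}-1)\eps$.

For $r=2$ we can do better. The conditional mean minimizes squared error, so $\rms(f-g)\le e_j$. Moreover, $\E[f\mid U_j,Z,U_{j+1}]=g$, so $f-g$ is orthogonal to $g-U_{j+1}$. Hence
\[
e_{j+1}^2=\rms(f-g)^2+\rms(g-U_{j+1})^2\le e_j^2+\eps^2,
\]
and $e_J^2\le(J+1)\eps^2$.

It remains to remove the target. At the end, $I(f;U_J\mid Z)\le h_J=\min\{1,\eps/D\}^4$. This mutual information is the divergence between the laws of $(f,Z,U_J)$ and $(f,Z,\hat f)$. By Pinsker's inequality, these laws are within $(\eps/D)^2$ in total variation. The squared loss is at most $D^2$, so
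\begin{equation}\label{eq:final}
\E\|\hat f-f\|^2\le e_J^2+\eps^2 .
\end{equation}

The bounds on the number of players and on $e_J$ do not depend on the prior. Fact~\ref{fact:minimax} with $\eta=\eps^2$ therefore gives a protocol with worst-case squared risk at most $((2^{J+1}-1)^2+2)\eps^2\le4^{J+1}\eps^2$. This is part (b). For $r=2$, it gives $(J+3)\eps^2\le4J\eps^2$. Taking $J=L$, we have $\Gamma^{1/J}\le e$, and part (a) follows. \qed

\subsection{The interactive and agnostic variants}

For Proposition~\ref{prop:plus}, let $W$ depend on $Z$, and use $C^+_\ell$ in line 6. Both \eqref{eq:key} and \eqref{eq:budget} remain valid, and the rest of the proof is unchanged.

For Theorem~\ref{thm:agnostic}, take the prior on $\cA$, and let $\delta=(\E\dist(f,\cF)^2)^{1/2}$. The targets stay in $\cF$, and now $e_0\le\delta+\eps$. The conditional mean $g$ lies in $\cA$. In lines 5 and 9, replace the accuracy $\eps$ by $\eps+\kappa(\E\dist(g,\cF)^2)^{1/2}$. The count of players is as before, with $\Phi_\kappa$ in place of $\Phi$.

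Since $U_j\in\cF$, we have $(\E\dist(g,\cF)^2)^{1/2}\le\rms(g-U_j)\le e_j$. So \eqref{eq:rec} becomes $e_{j+1}\le(\kappa+2)e_j+\eps$, which gives $e_J\le(\kappa+2)^J(\delta+2\eps)$. By \eqref{eq:final}, the Bayes risk is at most $\E\beta(f)$, where
\[
\beta(f)=(\kappa+2)^{2J}\big(2\dist(f,\cF)^2+9\eps^2\big).
\]
Apply Fact~\ref{fact:minimax} with $\eta=\eps^2$. \qed

\section{The power of interaction}\label{app:interaction}

We prove Theorem~\ref{thm:interaction}. Write $\cF=1+K$, where $K$ is convex and $K=-K$. Fix an interactive protocol with $n$ players and accuracy $\eps$.

\subsection{Every hard instance has an informative channel}

We show that
\begin{equation}\label{eq:PhiH}
\Phi(48\eps)\le12\,n\,H(48\eps).
\end{equation}
Let $(f,Z)$ be an instance, and let $u=f-\bar f\in2K$. We may assume $\rms(u)>48\eps$, since otherwise $R_{48\eps}=0$. On the event $\{\|u\|\ge8\eps\}$, let $v=4\eps u/\|u\|$. Then $v\in K$ and $\|v\|=4\eps$. Let $\nu$ be the law of $v$ after reweighting by $\|u\|^21_{\|u\|\ge8\eps}$. This weight has mean at least $16\eps^2$, so for every channel $W$,
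\[
\E\|u\|_W^2\ge\E_{v\sim\nu}\|v\|_W^2 .
\]

Let $P_f$ be the law of the seed and transcript under $f$. By Markov's inequality, the event $\|\hat f-1\|\ge2\eps$ has probability at most $1/4$ under the density $1$, and at least $3/4$ under $1+v$. Pinsker's inequality, the chain rule, and \eqref{eq:KL} give
\[
\tfrac12\le\KL(P_1\|P_{1+v})\le2\sum_{t=1}^n\E_{P_1}\|v\|_{W_t}^2 .
\]
The law of $W_t$ under $P_1$ does not depend on $v$. Averaging over $\nu$ gives $\sup_W\E_\nu\|v\|_W^2\ge1/(4n)$. By \eqref{eq:KL}, $C_\ell(f\mid Z)\ge1/(12n)$, and \eqref{eq:PhiH} follows.

\subsection{Bounding the entropy}

Let $B(c,t)$ denote a closed ball. Let $e^P$ be the largest size of a subset of $K\cap B(0,24\eps)$ whose pairwise distances exceed $6\eps$. For $c\in K$ and $t\ge48\eps$, convexity and symmetry give
\[
\big(K\cap B(c,t)\big)-c\ \subseteq\ 2K\cap B(0,t)\ \subseteq\ \frac t{24\eps}\big(K\cap B(0,24\eps)\big).
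\]
So $K\cap B(c,t)$ is covered by $e^P$ balls of radius $t/4$, and hence by $e^P$ balls of radius $t/2$ centered in $K$. Iterating from $K\subseteq B(0,1/2)$ yields $H(48\eps)\le P\lceil\log_2(1/\eps)\rceil$.

Now let $f-1$ be uniform on such a separated set. Then $I(f;X)\le\E\,\KL(f\|1)\le(24\eps)^2$. Rounding $\hat f$ to the nearest point of the set recovers $f$ with probability at least $8/9$. Fano's inequality and Lemma~\ref{lem:ghost} give
\[
P\lesssim1+\min\big\{T,\sqrt{2^\ell T}\big\}.
\]
In particular, $\log\Gamma\lesssim\log(n/\eps)$ at accuracy $48\eps$. Substituting the entropy bound in \eqref{eq:PhiH} and applying Theorem~\ref{thm:main}(a) proves the first assertion.

\subsection{Sharpness}

\paragraph{Construction.}
Let $\ell=1$, and let $\mu$ be uniform on $\{\pm1\}^b\times\{1,\dots,b\}$. Set $\rho=1/(2\sqrt b)$, $\eps=\rho/(2\kappa)$, and
\[
K=\Big\{u(x,y)=\sum_{j=1}^bx_ju_j(y):\ \sum_j\|u_j\|\le\rho\Big\}.
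\]
Every $u\in K$ has mean zero, $|u|\le\sqrt b\,\rho=1/2$, and $\|u\|^2=\sum_j\|u_j\|^2$.

\paragraph{Noninteractive lower bound.}
Let $Z$ be uniform on $\{1,\dots,b\}$, and let $f=1+\rho x_Z\theta_y$ with uniform signs $\theta_y$. This is a hypercube with $a=\rho/\sqrt b$ in the orthonormal system $e_{j,y}=\sqrt b\,x_j1_y$. Fact~\ref{fact:cube} gives $R_{\rho/2}(f\mid Z)\ge b/8$. By \eqref{eq:KL} and \eqref{eq:trace}, $C_1(f\mid Z)\le4\rho^2/b^2$. Hence $\nN(\kappa\eps)\ge b^3/(32\rho^2)$, which is the stated bound.

\paragraph{Interactive upper bound.}
For a sign vector $\xi$, the bit $x_j\xi_y$ has mean $\langle u_j,\xi\rangle$. Let $\eta=\eps^2/(4\rho)$, and let $t=C'\log b$ for a large constant $C'$.

In the first round, draw $t$ uniform sign vectors $\xi$ for each $j$. Estimate each $\langle u_j,\xi\rangle$ to within $\eta/(8\sqrt b)$, using $O(tb/\eta^2)$ players. Select $j$ if one of its estimates is at least $3\eta/(8\sqrt b)$ in absolute value.

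For uniform $\xi$, the Paley--Zygmund inequality gives $|\langle u_j,\xi\rangle|\ge\|u_j\|/(2\sqrt b)$ with probability at least $3/16$. Hoeffding's inequality gives $|\langle u_j,\xi\rangle|\lesssim\sqrt{t/b}\,\|u_j\|$ except with probability $2e^{-t}$. So, outside an event of probability $\eps^2/4$, all estimates are accurate, every $j$ with $\|u_j\|\ge\eta$ is selected, and every selected $j$ has $\|u_j\|\gtrsim\eta/\sqrt t$. In that case at most $m=O(\sqrt t\,\rho/\eta)=O(\kappa^2\sqrt t)$ indices are selected, and the others contribute at most $\eta\rho=\eps^2/4$ to $\|u\|^2$. If more than $m$ indices are selected, output the uniform density.

In the second round, estimate the $b$ Hadamard coefficients of each selected $u_j$, using $\lceil4mb/\eps^2\rceil$ players per coefficient. The total variance is at most $\eps^2/4$. Set the other $u_j$ to zero and project onto $\cF$. The squared risk is at most $\eps^2$, and the number of players is
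\[
O\big(t^2b^2/\eta^2+m^2b^2/\eps^2\big)=O\big(\kappa^4b^2\log^2b/\eps^2\big).\tag*{\qed}
\]

\section{Monotone densities}\label{app:monotone}

We prove Theorem~\ref{thm:monotone}. Constants may depend on $d$, and $\tilde O$ hides powers of $\log(1/\eps)$. The class $\cM_d$ is convex and closed in $L_2$. We show that, up to such factors,
\begin{equation}\label{eq:mono}
\nN(\eps)\asymp\eps^{-2d}+\frac{\eps^{-4d}}{2^\ell},\qquad
\nI(\eps)\asymp\eps^{-2d}+\frac{\eps^{-(4d-2)}}{2^\ell}.
\end{equation}
Solving for $\eps^2$ gives the theorem.

\subsection{Approximation and entropy}

Let $f\in\cM_d$, and let $\osc_Q$ be its oscillation on a cube $Q$, which is at most $1$. The grid of cubes of side $1/M$ splits into at most $dM^{d-1}$ diagonal chains, and the oscillations telescope along each chain. Therefore
\begin{equation}\label{eq:osc}
\sum_Q\osc_Q\le dM^{d-1}.
\end{equation}

Let $N\geq 2$ be a power of two. Starting from $[0,1]^d$, split a dyadic cube into its $2^d$ children whenever $|Q|\osc_Q^2>N^{-d}$. No cube of side $1/N$ is split. A split cube of side $1/M$ has $\osc_Q>(M/N)^{d/2}$. By \eqref{eq:osc}, the number of such cubes is at most $dN^{d/2}M^{d/2-1}\le dN^{d-1}$, because $d\ge2$. So the resulting tree has $O(N^{d-1}\log N)$ leaves. Averaging $f$ on the leaves gives a function $\tilde f$ with
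\begin{equation}\label{eq:tree}
\|f-\tilde f\|^2\le\sum_{\text{leaves}}|Q|\osc_Q^2\lesssim\tau^2,\qquad\tau^2:=\frac{\log N}N .
\end{equation}

The tree, together with the values of $\tilde f$ rounded to multiples of $1/N$, can be described with $O(N^{d-1}\log^2N)$ bits. Hence $\cM_d$ is compact and
\[
H(\eps)=\tilde O(\eps^{-2(d-1)}).
\]
Sharper entropy bounds are given in \cite{GW07}.

\subsection{Noninteractive upper bound}

Use the uniform grid of side $1/N$, with $N=\lceil8d/\eps^2\rceil$. By \eqref{eq:osc}, $\|f-\Pi f\|^2\le d/N$ for all $f\in\cM_d$. So every instance satisfies
\[
\E\|\Pi(f-\bar f)\|^2\ge\E\|f-\bar f\|^2-\eps^2/2 .
\]
Lemma~\ref{lem:partition} applies with $k=O(\eps^{-2d})$. Theorem~\ref{thm:main}(a) then gives the upper bound on $\nN$ in \eqref{eq:mono}.

\subsection{Interactive upper bound}

We adapt the partition to $\bar f$. The point is that $f-\bar f$ is nearly monotone wherever $\bar f$ is nearly constant, and that a few cells capture a monotone function up to a fraction of its own norm.

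\begin{lemma}\label{lem:graded}
For $N\geq 2$, every cube $Q$ has a partition into $O(\log^dN)$ boxes such that every coordinatewise nondecreasing $u$ of oscillation at most $1$ satisfies
\[
\|u-\Pi u\|_{L_2(Q)}^2\le\tfrac1{16}\|u\|_{L_2(Q)}^2+d|Q|/N .
\]
\end{lemma}

\begin{proof}
By scaling, take $Q=[0,1]^d$. Let $\eta=1/(16d)$. Partition $[0,1]$ into two end intervals of length $1/N$ and $O(\log N)$ inner intervals $I=[a_I,b_I]$ with $|I|\le\eta\min\{a_I,1-b_I\}$. For a nonnegative nondecreasing function $w$ of one variable,
\[
\sum_I|I|\big(w(b_I)-w(a_I)\big)^2\le\eta\sum_I(1-b_I)\big(w(b_I)^2-w(a_I)^2\big)\le\eta\int_0^1w^2 .
\]
The last step holds because the increments of $w^2$ over the intervals with $b_I\le t$ sum to at most $w(t)^2$.

Apply this to the positive part of a monotone function $u$ and, by reflection, to its negative part. The variance on an interval is at most a quarter of the squared oscillation. So in one dimension, $\|u-\Pi u\|^2\le\eta\|u\|^2+1/N$.

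In dimension $d$, take the product partition. Then $\Pi=\Pi_1\cdots\Pi_d$ is a product of commuting orthogonal projections, so $\|u-\Pi u\|^2\le\sum_i\|u-\Pi_iu\|^2$. Apply the one-dimensional bound on each axis-parallel line.
\end{proof}

Fix an instance and a value of $Z$. Build the tree for $\bar f\in\cM_d$, and let $\tilde f$ be the approximation of $\bar f$ from \eqref{eq:tree}. Subdivide every leaf by Lemma~\ref{lem:graded}. This gives $k=O(N^{d-1}\log^{d+1}N)$ cells.

For every $f\in\cM_d$, the difference $f-\tilde f$ is monotone on each leaf, with oscillation at most $1$. Therefore
\[
\|(\mathrm{Id}-\Pi)(f-\bar f)\|\le\tfrac14\|f-\tilde f\|+\sqrt{d/N}+\|\tilde f-\bar f\|\le\tfrac14\|f-\bar f\|+O(\tau).
\]
It follows that $\|\Pi(f-\bar f)\|^2\ge\frac78\|f-\bar f\|^2-O(\tau^2)$. Choose $N\asymp\eps^{-2}\log(1/\eps)$ so that the last term is at most $\eps^2/2$. Lemma~\ref{lem:partition} now bounds $\Phi^+$, with $k=\tilde O(\eps^{-2(d-1)})$. Proposition~\ref{prop:plus} gives the upper bound on $\nI$ in \eqref{eq:mono}.

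\subsection{Lower bounds}

\paragraph{Construction.}
Let $N\ge4d$. Index the half-open cubes of side $1/N$ by $i\in\{1,\dots,N\}^d$, and write $|i|=i_1+\dots+i_d$. For an integer $z\in[N/2,N]$, the layer $A_z=\{i:|i|=z\}$ has $\binom{z-1}{d-1}\asymp N^{d-1}$ cubes. Points in different cubes of one layer are incomparable in the coordinatewise order.

Let $\psi_i$ equal $-1$ on the lower half of cube $i$ in the first coordinate, $+1$ on its upper half, and $0$ elsewhere. For signs $(\theta_i)_{i\in A_z}$, define $f_{z,\theta}$ on cube $i$ by
\[
f_{z,\theta}=c_z+
\begin{cases}
-1/8,&|i|<z,\\
(1+\theta_i)\psi_i/16,&|i|=z,\\
1/8,&|i|>z.
\end{cases}
\]
The normalizing constant $c_z\in[7/8,9/8]$ does not depend on $\theta$. Each $f_{z,\theta}$ belongs to $\cM_d$.

With uniform signs, this is a hypercube with $e_i=N^{d/2}\psi_i$ and $a=N^{-d/2}/16$. For any law of $Z$ on the allowed values of $z$, Fact~\ref{fact:cube} gives
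\begin{equation}\label{eq:monoR}
R_\eps(f\mid Z)\gtrsim N^{d-1}\qquad\text{when }\eps^2\le c/N,
\end{equation}
where $c>0$ is a small constant. For small $\eps$, take $N=\lfloor c/\eps^2\rfloor$.

\paragraph{Interactive protocols.}
Fix $Z=N$. Then $I(f;X)\le2a^2|A_N|\lesssim1/N$. By \eqref{eq:monoR} and Lemma~\ref{lem:ghost}, any protocol with accuracy $\eps$ satisfies
\[
N^{d-1}\lesssim\min\big\{n/N,\sqrt{n2^\ell/N}\big\}.
\]
Hence $\nI(\eps)\gtrsim N^d+N^{2d-1}/2^\ell$.

\paragraph{Noninteractive protocols.}
Let $Z$ be uniform on the integers in $[N/2,N]$. Different layers are disjoint, so \eqref{eq:KL} and \eqref{eq:trace} give, for every channel $W$,
\[
I_W(f\mid Z)\le2\sum_z\Pr[Z=z]\sum_{i\in A_z}a^2\|e_i\|_W^2\lesssim\frac{2^\ell}{N^{d+1}} .
\]
With \eqref{eq:monoR}, this yields $\nN(\eps)\ge\Phi(\eps)\gtrsim N^{2d}/2^\ell$. Since also $\nN(\eps)\ge\nI(\eps)\gtrsim N^d$, both lower bounds in \eqref{eq:mono} follow. \qed

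\medskip
Finally, restricting \eqref{eq:Phi} to constant $Z$ gives a quantity that is at most $\Phi^+$. For $\cM_d$ and fixed $\ell$, the bounds above show that $\Phi^+$ is polynomially smaller than $\nN$. So the side information in Theorem~\ref{thm:main} cannot be omitted.

\end{document}
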